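\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\vk}{\varkappa}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Instability of hairy black holes in Lovelock-Galileon theories:\\ generic in flat space, avoidable in (anti-)de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the high-frequency dispersion relations of all degrees of freedom on spherically symmetric backgrounds of the general Lovelock-Galileon theory in $D\ge4$ dimensions, and apply them to black holes with linearly time-dependent scalar hair. Apart from explicitly listed degenerate cases, asymptotically flat solutions lose hyperbolicity for every choice of time coordinate, whether or not the kinetic term $X$ of the scalar is constant. The instability is nevertheless not universal. In every $D\ge4$ we exhibit an open set of asymptotically anti-de Sitter black holes with no ghost or gradient instability in any sector or direction, on and outside the horizon. For the known solutions with constant $X$ we obtain necessary and sufficient conditions for the absence of these instabilities. They show that the four-dimensional no-go result for de Sitter black holes fails for $D\ge5$. For $D\ge7$ the unstable part of the interior can be enclosed by a surface that no mode crosses outward.
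\end{abstract}

\section{Introduction}

In a shift-symmetric scalar-tensor theory, a static black hole (BH) can carry hair of the form $\phi=qt+\psi(r)$ \cite{BC}. The original examples rely on a coupling of $\nabla_\mu\phi\nabla_\nu\phi$ to the Einstein tensor. In $D$ dimensions each Lovelock tensor admits such a coupling, and the resulting Lovelock-Galileon theories again have hairy BHs \cite{CT,TSK}.

Following a four-dimensional study \cite{OKS}, Takahashi, Suyama and Kobayashi \cite{TSK} showed that the Hamiltonian of tensor perturbations of these BHs, computed in static coordinates, is unbounded below near the horizon. They concluded that the solutions are unstable in every dimension. Babichev, Charmousis, Esposito-Far\`ese and Leh\'ebel \cite{BCEL} later pointed out that this test depends on the coordinates, and replaced it by a condition on the causal cones. The argument of \cite{TSK} therefore does not decide the question.

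Most later work concerns $D=4$ and constant $X\equiv-\frac12\nabla_\mu\phi\nabla^\mu\phi$. From the monopole and dipole perturbations of the stealth Schwarzschild BH, Khoury, Trodden and Wong \cite{KTW} inferred that the squared radial and angular sound speeds have opposite signs. They argued that time-dependent hair is ruled out in Horndeski theories. Takahashi and Motohashi \cite{TM} treated all multipoles of stealth Schwarzschild-de Sitter BHs and found either a gradient instability or strong coupling. For nonconstant $X$, recent even-parity analyses cover the monopole \cite{CILN,KV} and the dipole \cite{Iteanu}, which do not determine the angular speeds. BHs with static hair are generically unstable in reflection-symmetric theories \cite{MTT}, while stable cubic Galileon solutions have been obtained by giving up exact staticity \cite{SN}. In higher dimensions, radial tensor perturbations in a related theory were examined in \cite{Wu}. We know of no earlier analysis of the scalar-type sector of Lovelock-Galileon BHs for $D>4$.

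Here we treat all sectors, for all couplings and all $D$, without assuming that $X$ is constant. We prove a coordinate-independent version of the claim of \cite{TSK} for asymptotically flat solutions, and disprove the unrestricted claim in every dimension. Our counterexamples include $D=4$, so the instability of \cite{KTW,TM} does not extend to all Horndeski BHs with time-dependent hair. As in those works, we are concerned with ghost and gradient instabilities, which are fixed by the terms with two derivatives. We do not address low-frequency instabilities.

Our method is the analysis of the principal symbol, developed for Lovelock and Horndeski theories in \cite{RTW,PR,Reall}. It becomes tractable here once the field equations are written with double forms \cite{Labbi}.

The plan is as follows. Section~\ref{sec:LG} gives the field equations and their principal part. Section~\ref{sec:sph} reduces both in spherical symmetry. We prove the instability of asymptotically flat solutions in Sec.~\ref{sec:flat} and construct the counterexamples in Sec.~\ref{sec:stable}. Section~\ref{sec:concl} contains our conclusions. An algebraic step is deferred to the Appendix.

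\section{Lovelock-Galileon theory}\label{sec:LG}

Throughout we write
\begin{equation}
d=D-1,\qquad m=D-2,\qquad p=D-3\ge1 .
\end{equation}
The action is
\begin{equation}
S=\int \dd^Dx\sqrt{-g}\sum_{n=0}^{\lfloor d/2\rfloor}\left(a_n\mathcal R^{(n)}+b_nH^{(n)\mu\nu}\nabla_\mu\phi\nabla_\nu\phi\right), \label{action}
\end{equation}
where not all $b_n$ vanish. The Lovelock invariants $\mathcal R^{(n)}$ and tensors $H^{(n)}_{\mu\nu}$ are normalized as in \cite{TSK}, so that $\mathcal R^{(1)}=R$, $H^{(0)}_{\mu\nu}=-\frac12g_{\mu\nu}$ and $H^{(1)}_{\mu\nu}=G_{\mu\nu}$.

A double form of degree $i$ is an element of $\Lambda^i\otimes\Lambda^i$. Double forms are multiplied by taking the wedge product in each factor, and this product is commutative. Symmetric tensors have degree one. We need $g$ and
\begin{equation}
P_{\mu\nu}=\nabla_\mu\phi\nabla_\nu\phi,\qquad \Phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi .
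\end{equation}
The Riemann tensor is a form $\rho$ of degree two, normalized so that $R_{\mu\nu\alpha\beta}=K_{\mu\alpha}K_{\nu\beta}-K_{\mu\beta}K_{\nu\alpha}$ would read $\rho=K^2$. For a form $\mathbb T$ of degree $D$, define the scalar $[\mathbb T]$ by $\mathbb T=[\mathbb T]\,g^D/D!$. Then, for any symmetric tensor $v$,
\begin{equation}
\mathcal R^{(n)}=\frac{[\rho^ng^{D-2n}]}{(D-2n)!},\qquad H^{(n)\mu\nu}v_{\mu\nu}=-\frac{[v\rho^ng^{d-2n}]}{2\,(d-2n)!}.
\end{equation}
We collect the couplings in two polynomials,
\begin{equation}
U(F)=\sum_n\frac{a_nF^n}{(d-2n)!},\qquad W(F)=\sum_n\frac{b_nF^n}{(d-2n)!},
\end{equation}
and set $\bA=g^dU(\rho/g^2)$ and $\bB=g^dW(\rho/g^2)$. These are polynomials in $\rho$ and $g$. Subscripts $\rho$, $g$ and $F$ denote formal derivatives.

Let $S_b[g]$ be the Lovelock action with coefficients $b_n$, so that $\delta S_b=\frac12\int\sqrt{-g}\,[\delta g\,\bB]$. The $\phi$-dependent part of \eqref{action} equals $-\partial_\varepsilon S_b[g+\varepsilon P]$ at $\varepsilon=0$. As in the brane construction of Galileons \cite{dRT}, $g+\varepsilon P$ is the metric induced on the graph of $\phi$. By the Gauss equation its curvature is $\rho+\varepsilon\Phi^2+O(\varepsilon^2)$. For a fixed form $\mathbb T$, the density $\sqrt{-g}\,[\mathbb T]$ is proportional to $1/\sqrt{-g}$, which acquires the factor $1+\varepsilon X$. Exchanging the metric variation with $\partial_\varepsilon$, we find $\delta S=\int\sqrt{-g}\,\big(\frac12[\delta g\,\bE]+\delta\phi\,[\Phi\bB]\big)$ and the field equations
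\begin{equation}
\bE\equiv\bA-X\bB-\Phi^2\bB_\rho-P\bB_g=0,\qquad [\Phi\bB]=0. \label{eom}
\end{equation}

Now take a high-frequency perturbation with wave covector $\xi$ and amplitudes $\delta g=v$, $\delta\phi=w/2$. Put $\Xi=\xi\otimes\xi$. Second derivatives enter only through $\delta\rho=\Xi v$ and $\delta\Phi=-\Xi w/2$. Hence the principal part of the quadratic Lagrangian is $Q/4$, where
\begin{equation}
Q=\left[\Xi\left(v^2\,\bM+2wv\,\bN-\tfrac12w^2\,\bB\right)\right] \label{Q}
\end{equation}
and
\begin{equation}
\bM=\bA_\rho-X\bB_\rho-\Phi^2\bB_{\rho\rho}-P\bB_{\rho g},\qquad \bN=\Phi\bB_\rho . \label{MN}
\end{equation}
This holds on any background. It is invariant under $v\to v+\xi\otimes Y+Y\otimes\xi$ because $\xi\wedge\xi=0$.

\section{Spherically symmetric backgrounds in $D$ dimensions}\label{sec:sph}

\subsection{Black hole solutions}

We consider
\begin{equation}
\dd s^2=-h(r)\dd t^2+\frac{\dd r^2}{f(r)}+r^2\dd\Omega_m^2,\qquad \phi=qt+\psi(r),\qquad q\ne0,
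\end{equation}
and define
\begin{equation}
F=\frac{1-f}{r^2},\qquad \vk=\frac{fh'}{rh},\qquad j=\frac1r\left(\ln\frac hf\right)',\qquad u=\frac{f\psi'}{r},\qquad \Gamma=\dd r\otimes\dd r .
\end{equation}
Unless stated otherwise, $u\neq0$. The definitions imply
\begin{equation}
rF'=jf-2F-\vk,\qquad q^2f/h=r^2u^2+2Xf. \label{kin}
\end{equation}
Write $g=\eta+\gamma$, where $\eta$ is the $(t,r)$ block and $\gamma$ the angular block. Then
\begin{align}
\rho&=F\gamma^2+(j\Gamma-\vk\eta)\gamma+\cK\eta^2, & 2\cK&=-(r\vk)'-\tfrac12r^2\vk j, \label{rho}\\
\Phi&=u\gamma+\hat\Phi, & 2u\hat\Phi&=-\vk(2X\eta+P)-\frac{2X'}{r}\Gamma . \label{Phi}
\end{align}
To check the last identity, note that its two sides have the same $tt$ component and the same contraction with $\nabla\phi$.

Every background form is a homogeneous polynomial in $\gamma$ and two-dimensional tensors. We may therefore set $\gamma=1$ and restore it by counting degrees. In two dimensions, the product of two symmetric tensors is
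\begin{equation}
YZ=\ip YZ\,e,\qquad \ip YZ\equiv Y^a{}_aZ^b{}_b-Y^a{}_bZ^b{}_a,\qquad e\equiv\eta^2/2,
\end{equation}
and triple products vanish.

The $(t,r)$ components of the metric equation form the part of $\bE$ of two-dimensional degree one. For a form $g^iY(\rho/g^2)$, this part is $\{iY-(2F+\vk)Y_F\}\eta+jY_F\Gamma$. The tensors $P$, $\eta$ and $\Gamma$ are linearly independent when $qu\ne0$. Using \eqref{Phi} and collecting their coefficients, we obtain
\begin{align}
(2F+\vk)W_F&=dW, \label{bg1}\\
u^2\{pW_F-(2F+\vk)W_{FF}\}&=dU-(2F+\vk)U_F+2X\vk W_F, \label{bg2}\\
r\alpha j&=-2W_FX', \label{bg3}
\end{align}
where $dW$ means $d$ times $W$, and
\begin{equation}
\alpha\equiv U_F-XW_F-u^2W_{FF}.
\end{equation}
The angular and scalar equations follow from these three \cite{TSK}.

\subsection{Stability analysis}\label{sec:crit}

Expand the forms in \eqref{Q} by two-dimensional degree:
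\begin{equation}
\bM=\alpha+\beta+M_2e,\qquad \bN=N_0+N_1+N_2e,\qquad \bB=B_0+B_1+B_2e .
\end{equation}
Here $\beta$, $N_1$ and $B_1$ are tensors, $N_0=uW_F$, and $B_1=jW_F\Gamma$ by \eqref{bg1}. We assume $\alpha\ne0$.

At a given point, let the angular part of $\xi$ have length $k\ne0$ and direction $\parallel$. Label the remaining $p$ angular directions by $I,J$, and write $\gamma=e_\parallel+\gamma_\perp$. The condition $v_{\mu\parallel}=0$ fixes the gauge completely. The mixed components of $\Xi$ then drop out of \eqref{Q}, and we may replace $\Xi$ by $\hat\Xi+k^2e_\parallel$, where $\hat\Xi$ is its $(t,r)$ block. Under $O(p)$ the amplitudes split into three decoupled sectors:
\begin{itemize}
\item tensor type: the traceless part $v^T_{IJ}$, present for $D\ge5$;
\item vector type: $v_{aI}=A_a$, one copy for each $I$;
\item scalar type: $v_{ab}=\hat v_{ab}$, $v_{IJ}=\zeta\delta_{IJ}$, and $w$.
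\end{itemize}
All brackets are evaluated with one rule: a product of $i$ distinct unit angular projectors, multiplied by $\gamma^{m-i}$, is $(m-i)!$ times the angular volume element.

Define $y=\ip{\beta}{\hat\Xi}$. For diagonal $v^T$ we have $\sum_{I\neq J}v^T_{II}v^T_{JJ}=-v^T_{IJ}v^T_{IJ}$. For a vector mode we have $v^2=-2(A\otimes A)e_I$, with $e_I$ the projector on the direction $I$. Therefore
\begin{equation}
\frac{Q_T}{p!}=-\frac1p\left(y+\frac{M_2}{p-1}k^2\right)v^T_{IJ}v^T_{IJ},\qquad
\frac{Q_V}{p!}=-2\Big\langle\alpha\hat\Xi+\frac{k^2}{p}\beta,\,A\otimes A\Big\rangle . \label{QTV}
\end{equation}
The second expression describes a two-dimensional Proca field with dispersion relation $y+k^2\ip\beta\beta/(2p\alpha)=0$. In the scalar-type sector,
\begin{align}
\frac{Q_S}{p!}={}&\alpha k^2\ip{\hat v}{\hat v}+2\big\langle\hat v,\,(p\alpha\zeta+mN_0w)\hat\Xi+k^2(\zeta\beta+wN_1)\big\rangle\nonumber\\
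&+\big\langle(p-1)\zeta^2\beta+2p\zeta wN_1-\tfrac m2w^2B_1,\,\hat\Xi\big\rangle+k^2\left(M_2\zeta^2+2N_2\zeta w-\tfrac12B_2w^2\right).
\end{align}
The field $\hat v$ is auxiliary. Eliminating it produces no higher derivatives, because $\ip{\hat\Xi}{\hat\Xi}=0$. With
\begin{equation}
c=N_0/\alpha,\qquad \chi=\zeta+cw,\qquad Z=N_1-c\beta,
\end{equation}
the result is
\begin{equation}
-\frac{Q_S}{p!}=m\left(y\chi^2+y_Sw^2\right)+k^2\left(V_{11}\chi^2+2V_{12}\chi w+V_{22}w^2\right), \label{QS}
\end{equation}
where
\begin{equation}
\begin{aligned}
y_S&=\big\langle 2cN_1-c^2\beta+\tfrac12B_1,\,\hat\Xi\big\rangle, & V_{11}&=\frac{\ip\beta\beta}{\alpha}-M_2,\\
V_{12}&=\frac{\ip\beta Z}{\alpha}+cM_2-N_2,\qquad & V_{22}&=\frac{\ip ZZ}{\alpha}-c^2M_2+2cN_2+\tfrac12B_2 .
\end{aligned}\label{coef}
\end{equation}
The two scalar-type modes thus obey the quartic dispersion relation
\begin{equation}
\Delta(\xi)\equiv(my+V_{11}k^2)(my_S+V_{22}k^2)-V_{12}^2k^4=0 . \label{Delta}
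\end{equation}
Radial propagation is the limit $k\to0$. The three sectors account for all $D(D-3)/2+1$ degrees of freedom.

We use the criterion of \cite{BCEL}, which asks for coordinates in which all modes, and minimally coupled matter, have positive Hamiltonian density. We call the background \emph{locally stable} at a point if the following two conditions hold.
\begin{enumerate}
\item[(S1)] There are covectors $\xi^\pm$ in the $(t,r)$ plane such that the three quadratic forms $\eta^{ab}\xi_a\xi_b$, $y$ and $y_S$ are all negative on $\xi^-$ and all positive on $\xi^+$.
\item[(S2)] $\alpha>0$, the matrix $V$ is positive definite, and $M_2>0$ if $D\ge5$.
\end{enumerate}
Indeed, take coordinates with $\dd\tilde t=\xi^-$ and $\dd\tilde r=\xi^+$ at the point. Then (S1) makes the kinetic and radial gradient energies in \eqref{QTV} and \eqref{QS} positive, and (S2) does the same for the angular gradient energies. For the Proca field, $\alpha>0$ makes the electric energy positive and (S1) takes care of the mass term.

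To prove instability we use a stronger notion than the failure of (S1) or (S2). The polynomial $\Delta$ is \emph{hyperbolic} with respect to a covector $\sn$ if $\Delta(\sn)\ne0$ and $z\mapsto\Delta(\xi+z\sn)$ has only real roots for every real $\xi$. If there is no such $\sn$, then every noncharacteristic slicing, spherical or not, has modes whose growth rate is proportional to their wave number.

The quantity $\lambda_0\lambda_1$ tested in \cite{TSK} is a positive multiple of $-y(\dd t)\,y(\dd r)$. Near the future horizon $\dd t=-\dd r/\sqrt{fh}$ up to a regular covector, so this product behaves as $-y(\dd r)^2/(fh)$. Its negative sign shows only that the metric horizon is not a characteristic surface for gravitons.

\section{Instability of asymptotically flat black holes}\label{sec:flat}

\subsection{Solutions with constant $X$}\label{sec:const}

The explicit spherical solutions of \cite{TSK} are
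\begin{equation}
h=f,\qquad W(F)=\frac{\mu}{r^d},\qquad X=\frac{q^2}{2},\qquad u^2=2XF>0 . \label{const}
\end{equation}
They solve \eqref{bg1}--\eqref{bg3} when $a_n=(2nX-\lambda)b_n$ for some constant $\lambda$, that is, when $\bA=2X\rho\bB_\rho-\lambda\bB$. Define
\begin{equation}
T(r)=r^pW_F,\quad \nu=\frac{rT'}{T},\quad \tau=\frac{rT''}{T'},\quad s=-\frac{f'}{2rF},\quad \cG=X-\lambda,\quad \sigma=1+\frac{2X}{\cG}.
\end{equation}
The function $T$ is the one that governs perturbations of Lovelock BHs without hair \cite{TS}.

With $g=1+\eta$, Eq.~\eqref{rho} reads $\rho=g^2F(rg)$, where $F(r+r\eta)$ stands for its terminating Taylor series. It follows that $\bB=\mu/r^d$, so $B_1=B_2=0$, and that
\begin{equation}
\bB_\rho=r^{-p}T(rg)=W_F(1+\nu\eta+\nu\tau e).
\end{equation}
In the rest frame of $\phi$, write $\eta=e_0+e_1$ with $P=-2Xe_0$. Equation \eqref{Phi} gives $\Phi=u(1+se_1)$. Hence $2X\rho-\Phi^2$ is $2X$ times the part of $\rho$ that contains $e_0$. Now \eqref{MN} becomes
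\begin{equation}
\bM=\cG\bB_\rho+(2X\rho-\Phi^2)\bB_{\rho\rho}+2Xe_0\bB_{\rho g}.
\end{equation}
Since $e_0^2=0$, the last two terms are $2X$ times the part of $\bB_\rho$ that contains $e_0$. Thus
\begin{equation}
\bM=\cG W_F\{1+\nu(\sigma e_0+e_1)+\sigma\nu\tau e\},\qquad
\bN=uW_F\{1+\nu e_0+(\nu+s)e_1+\nu(\tau+s)e\}.
\end{equation}
Let $(\omega,k_r)$ be the components of $\xi$ in this frame, so that $\ip{e_0}{\hat\Xi}=k_r^2$ and $\ip{e_1}{\hat\Xi}=-\omega^2$. In the variables $(\chi,cw)$, the quadratic form \eqref{QS} has matrix $m\cG W_F\nu\,\Pi$, where
\begin{equation}
\begin{aligned}
\Pi_{11}&=-\omega^2+\sigma\left(k_r^2+\frac{2\nu-\tau}{m}k^2\right),\qquad
\Pi_{12}=(1-\sigma)\frac{\nu-s-\tau}{m}k^2,\\
\Pi_{22}&=-\frac{\nu+2s}{\nu}\,\omega^2+(2-\sigma)\left(k_r^2+\frac{2s+\tau}{m}k^2\right).
\end{aligned}\label{Pi}
\end{equation}

A form $-C_0\omega^2+C_1k_r^2$ is negative on some timelike covector and positive on some spacelike one only if $C_0,C_1>0$. Indeed it must be indefinite, and for $C_0,C_1<0$ the two requirements give $|C_0|<|C_1|$ and $|C_0|>|C_1|$. So (S1) holds in some frame exactly when it holds in the rest frame of $\phi$. We conclude that \emph{the solution \eqref{const} is locally stable at radius $r$ if and only if}
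\begin{equation}
\begin{gathered}
\cG W_F>0,\qquad 0<\sigma<2,\qquad \nu>0,\qquad \nu+2s>0,\qquad 2\nu>\tau,\qquad \tau>0\ \ (D\ge5),\\
\sigma(2-\sigma)(2\nu-\tau)(2s+\tau)>(1-\sigma)^2(\nu-s-\tau)^2 .
\end{gathered}\label{iff}
\end{equation}

Known results provide checks. The conditions on $\nu$, $\tau$ and $2\nu-\tau$ are those found for Lovelock BHs in \cite{TS,RTW}. For $D=4$ we have $\nu=1$ and $\tau=0$, so \eqref{iff} requires $f'<0$. This fails at a BH horizon, in agreement with \cite{TM}. For the Schwarzschild metric $s=-1/2$, and the radial and angular coefficients of $\Pi_{22}$ have the ratio $-2$ found in \cite{KTW}.

Suppose now that only the couplings of one order $\ell$ are present, with $1\le\ell<d/2$. Then $F\propto r^{-d/\ell}$, and
\begin{equation}
\nu=\frac d\ell-2>0,\qquad \tau=\nu-1,\qquad s=-\frac\nu2,\qquad \cG=\frac{a_\ell}{b_\ell}-(2\ell-1)\frac{q^2}{2}. \label{pure}
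\end{equation}
We assume
\begin{equation}
\frac{2a_\ell}{b_\ell q^2}\notin\{2\ell-3,\ 2\ell-1,\ 2\ell+1\}, \label{nondeg}
\end{equation}
which means $\cG\ne0$ and $\sigma\ne0,2$. Also $\sigma\neq1$, because $q\neq0$. At every radius, $\Delta$ is then a nonzero multiple of
\begin{equation}
\Delta_\ell=\left\{\omega^2-\sigma\left(k_r^2+\frac{\nu+1}{m}k^2\right)\right\}\left(k_r^2-\frac{k^2}{m}\right)+C\frac{k^4}{m^2},\qquad C=\frac{(1-\sigma)^2(\nu+2)^2}{4(2-\sigma)}\ne0 . \label{Dl}
\end{equation}
The negative sign in the second factor does not by itself exclude hyperbolicity, since a boosted slicing could be spacelike for both factors. It is the mixing term $C$ that removes this possibility. In the Appendix we prove the following statement.
\begin{quote}
(NH) \emph{Neither $\Delta_\ell$, nor any $SO(m)$-invariant quartic form sufficiently close to it, is hyperbolic with respect to any covector.}
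\end{quote}
These BHs are therefore unstable at every radius.

\subsection{General solutions}

We now allow arbitrary couplings and nonconstant $X$. Let $\ell$ be the lowest order with $b_\ell\ne0$. We exclude $2\ell=d$, for which \eqref{bg1} forces $h'=0$ wherever $F\ne0$. Our result is the following.
\begin{quote}
\emph{Consider a solution with $q\neq0$ and $h,f\to1$ as $r\to\infty$. Suppose that, for large $r$, $f\ne1$ and $\psi'$ is bounded and nonzero. If \eqref{nondeg} holds, then at every sufficiently large radius $\Delta$ is not hyperbolic with respect to any covector.}
\end{quote}
In a given theory, \eqref{nondeg} excludes at most three values of $q^2$. No falloff rate is assumed, and nothing is assumed about the interior. By (NH), it suffices to show that a multiple of $\Delta$ tends to $\Delta_\ell$.

By hypothesis $r^2F\to0$, $u\to0$, and $X$ is bounded. If $b_0\neq0$, Eq.~\eqref{bg1} would keep $\vk$ away from zero, contradicting $h\to1$. Hence $\ell\ge1$. Then $\vk=dW/W_F-2F=\nu F+O(F^2)$ is analytic in $F$, with $\nu$ as in \eqref{pure}. Equation \eqref{bg2} becomes
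\begin{equation}
u^2\left(p-d\,\frac{WW_{FF}}{W_F^2}\right)=2X\vk-d\,\frac{W^2}{W_F^2}\left(\frac UW\right)_{\!F}.
\end{equation}
The factor multiplying $u^2$ is $\nu+O(F)$. If $U/W$ had a pole at $F=0$, the last term would be the only one not tending to zero. So $a_n=0$ for $n<\ell$, and with \eqref{kin} we get
\begin{equation}
u^2=2XF+F^2\Theta(F,X),\qquad q^2f/h=2X+r^2F^2\Theta(F,X), \label{asy}
\end{equation}
where $\Theta$ is analytic near $F=0$ and affine in $X$. Consequently $X\to q^2/2$, $u^2/F\to q^2$, $\psi'\to0$ and $\alpha/W_F\to\cG$, with $\cG$ as in \eqref{pure}.

Next differentiate the second equation in \eqref{asy}, using $(f/h)'=-rjf/h$. Eliminating $X'$ by \eqref{bg3} and $F'$ by \eqref{kin} gives
\begin{equation}
\{\cG-q^2+o(1)\}\,j=O(F^2).
\end{equation}
By \eqref{nondeg}, $\cG\ne q^2$. Thus $j$ and $X'/r$ are $O(F^2)$, and $rF'/F\to-(\nu+2)$. In the static orthonormal frame, \eqref{rho} and \eqref{Phi} now give
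\begin{equation}
\frac\rho F\to1-\nu\eta+\nu(\nu+1)e,\qquad \frac\Phi u\to1-\frac\nu2e_1,\qquad P\to-q^2e_0 .
\end{equation}
These limits are exactly the rest-frame values for the solution of order $\ell$. Couplings with $n>\ell$ are suppressed by powers of $F$. Hence $\bM/F^{\ell-1}$, $\bN/(uF^{\ell-1})$ and $\bB/F^\ell$ tend to their values on that solution. By \eqref{coef} and \eqref{Delta}, $\Delta/F^{2\ell-1}$ tends to a nonzero multiple of $\Delta_\ell$, which completes the proof.

\section{Black holes without ghost or gradient instabilities}\label{sec:stable}

\subsection{Anti-de Sitter black holes in $D\ge4$}

Consider the Lagrangian
\begin{equation}
R+mp(1+\epsilon)+\left(G^{\mu\nu}-\frac{mp}{2}g^{\mu\nu}\right)\nabla_\mu\phi\nabla_\nu\phi . \label{AdS}
\end{equation}
Any theory with only $n=0,1$ terms and $a_1,b_0,b_1>0$ can be rescaled to this form, with $1+\epsilon=a_0b_1/(a_1b_0)$. We prove the following.
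\begin{quote}
\emph{Let $D\ge4$, $r_h>0$ and}
\begin{equation}
0<\epsilon\le\tfrac18,\qquad \tfrac12\epsilon r_h^2\le q^2<\epsilon r_h^2 . \label{range}
\end{equation}
\emph{Then \eqref{AdS} has an asymptotically anti-de Sitter BH with horizon radius $r_h$ and $\phi=qt+\psi(r)$, regular on the future horizon, which is locally stable at every $r\ge r_h$.}
\end{quote}

\paragraph{The solution.} It is the $D$-dimensional version of a family found in \cite{BC}. Up to a common positive factor, $W=F+p/d$ and $U=W+\epsilon p/d$. Put $x=2X$, so that $\alpha=1-x/2$. Equation \eqref{bg3} gives $h=\alpha^2f$ after normalizing $t$. Equations \eqref{bg1} and \eqref{bg2} read
\begin{equation}
\vk=p(1+F),\qquad pu^2=p\epsilon+\vk x . \label{lin}
\end{equation}
In view of \eqref{kin}, these are solved by
\begin{equation}
\epsilon r^2+(1+r^2)x=E\equiv\frac{q^2}{\alpha^2},\qquad
h=\frac{p}{r^p}\int_{r_h}^r\alpha^2(\bar r)\,\bar r^{\,p-1}(1+\bar r^2)\,\dd\bar r . \label{sol}
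\end{equation}
For $r\ge r_h$, the function $\epsilon r^2+(1+r^2)x-E$ is negative at $x=-\epsilon$ and positive at $x=0$. In between, $E\le q^2<\epsilon r^2$, and the $x$ derivative of the function is
\begin{equation}
\Omega=1+r^2-E/\alpha>\tfrac78(1+r^2).
\end{equation}
There is thus a unique smooth root $x(r)\in(-\epsilon,0)$. It satisfies
\begin{equation}
0<J\equiv\alpha j=-\frac{x'}{r}=\frac{2(\epsilon+x)}{\Omega}<\frac{16\epsilon}{7(1+r^2)} . \label{J}
\end{equation}
In particular $\alpha$ is increasing, with $1<\alpha<17/16$. At infinity $x\to-\epsilon$ and $f\simeq pr^2/d$.

We must check that $u$ is real. Let $f_0$ be the expression for $h$ in \eqref{sol} with $\alpha$ replaced by $1$, and let $z=r_h^2/r^2$. Then
\begin{equation}
f\le f_0\le h,\qquad f_0=1-z^{p/2}+\frac pd r^2(1-z^{d/2})\ge\frac13(1+r^2)(1-z).
\end{equation}
Also $-x\ge\epsilon r^2(1-z)/(1+r^2)$ by \eqref{sol}. From $r^2u^2=E-xf$ we obtain
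\begin{equation}
\alpha^2u^2\ge\epsilon\left\{\frac z2+\frac{(1-z)^2}{3}\right\}\ge\frac{5\epsilon}{16}.
\end{equation}
Together with \eqref{lin} and $f<1+pr^2/d$, this gives
\begin{equation}
\vk>\tfrac23,\qquad \tfrac14\epsilon<u^2<\epsilon,\qquad \vk|x|<p\epsilon . \label{bounds}
\end{equation}
Take $q,u>0$ and introduce the ingoing coordinate $t_+=t+\int\dd r/(\alpha f)$. Then $\eta=-h\,\dd t_+^2+2\alpha\,\dd t_+\dd r$, and $\phi=qt_++\Psi(r)$ with $\Psi'=-x/(ru+q/\alpha)$. Both are smooth at $r_h$.

\paragraph{Radial directions.} Here $\bM=\alpha g^p-pPg^{p-1}$ and $\bN=\Phi g^p$, so that
\begin{equation}
\begin{gathered}
\beta=p(\alpha\eta-P),\qquad M_2=p(p-1)(\alpha+x),\qquad B_1=j\Gamma,\\
N_0=u,\qquad N_1=pu\eta+\hat\Phi,\qquad N_2=p(p-1)u+p\,\tr\hat\Phi ,
\end{gathered}
\end{equation}
with $2u\hat\Phi=J\Gamma-\vk(x\eta+P)$. For two-dimensional covectors, write $\xi^2=\eta^{ab}\xi_a\xi_b$, and $\xi\wedge Y=\xi_0Y_1-\xi_1Y_0$ in an orthonormal frame. Then $\ip{Y\otimes Y}{\hat\Xi}=-(\xi\wedge Y)^2$, and \eqref{coef} and \eqref{lin} give
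\begin{align}
y&=p\{\alpha\xi^2+(\xi\wedge\dd\phi)^2\},\\
\alpha y_S&=p\epsilon\,\xi^2+\left(\vk-\frac{pu^2}{\alpha}\right)(\xi\wedge\dd\phi)^2-\frac32J(\xi\wedge\dd r)^2 .
\end{align}
Choose $\xi^-$ to be the two-dimensional Hodge dual of $\dd\phi$. It has $\xi^2=x<0$ and $(\xi\wedge\dd\phi)^2=x^2$, so
\begin{equation}
y(\xi^-)=px(\alpha+x)<0,\qquad \alpha y_S(\xi^-)\le pu^2x(1-x/\alpha)<0 .
\end{equation}
Choose $\xi^+=\dd r$. It has $\xi^2=f$ and $(\xi\wedge\dd\phi)^2=E$, so
\begin{equation}
y(\dd r)=p(\alpha f+E)>0,\qquad \alpha y_S(\dd r)=pu^2\Omega>0 . \label{ydr}
\end{equation}
On the horizon $\dd r$ is null. The inequalities \eqref{ydr} remain strict there, so a nearby spacelike covector serves as $\xi^+$. This proves (S1).

\paragraph{Angular directions.} Clearly $\alpha>0$, and $M_2>0$ for $D\ge5$. To compute $V$ we use
\begin{equation}
2u\,\tr\hat\Phi=Jf-\vk x,\quad 2u\ip P{\hat\Phi}=\vk x^2-JE,\quad 2\ip{\hat\Phi}{\hat\Phi}=r^2\vk J,\quad 2\ip{\hat\Phi}{\Gamma}=r^2\vk u .
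\end{equation}
The scalar equation in \eqref{eom} is $\ip{\hat\Phi}{B_1}+uB_2=0$, which gives $B_2=-r^2\vk j/2$. Substituting these and $Z=\hat\Phi+puP/\alpha$ into \eqref{coef}, we find
\begin{align}
V_{11}&=mp(\alpha+x),\qquad V_{12}=-\frac{pI}{2\alpha u},\qquad I\equiv x(2u^2+\vk x)-JE, \label{V12}\\
\alpha V_{22}&=\left(1-\frac x\alpha\right)\{p(p-1)\epsilon-\vk x\}+\frac{pJ}{4}\left(1+r^2+3f-\frac{4E}{\alpha}\right).
\end{align}
Now $V_{11}>0$. Since $p(p-1)+\frac23\ge\frac12p^2$ and $4E<\frac12(1+r^2)$, the bounds \eqref{bounds} yield
\begin{equation}
\alpha V_{22}\ge\tfrac12p^2|x|+\tfrac18J(1+r^2)>0 .
\end{equation}
They also yield $|2u^2+\vk x|\le2p\epsilon$. With \eqref{J}, it follows that
\begin{equation}
I^2\le8p^2\epsilon^2x^2+2J^2E^2\le\epsilon^3\left\{8p^2|x|+\tfrac{32}{7}J(1+r^2)\right\}\le37\epsilon^3\alpha V_{22}\le\tfrac{37}{64}\,\epsilon\,\alpha V_{22}.
\end{equation}
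Therefore
\begin{equation}
\frac{4\alpha^2u^2}{p^2}\det V=\frac{4m}{p}\left(1-\frac{x^2}{4}\right)u^2\,\alpha V_{22}-I^2\ge\left(\frac{255}{256}-\frac{37}{64}\right)\epsilon\,\alpha V_{22}>0 .
\end{equation}
This proves (S2), and hence the statement.

The time dependence of the hair is what makes this possible. If $q\to0$ at fixed $r_h$, then $u(r_h)\to0$, and $V_{12}$ in \eqref{V12} diverges on the horizon while $V_{11}$ and $V_{22}$ stay finite. Thus $\det V$ becomes negative, in agreement with the angular instability of static hair found for $D=4$ in \cite{MTT}.

Equation \eqref{ydr} also shows a limitation of this family: the metric horizon does not trap the gravitational and scalar waves. The evolution of the exterior depends on the interior, about which we make no claim. The next family includes BHs without this limitation.

\subsection{De Sitter black holes in $D\ge5$}

Take the solution \eqref{const} with $W=F-F_0$ and $F_0,\mu,\cG>0$. Then $f=1-F_0r^2-\mu/r^p$. The variable $\vartheta=dF_0/F$ increases from $0$ to $d$ as $r$ runs from $0$ to $\infty$, and
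\begin{equation}
\nu=p,\qquad \tau=p-1,\qquad 2s=\vartheta-p .
\end{equation}
The conditions \eqref{iff} reduce to
\begin{equation}
0<\sigma<2,\qquad 4m\sigma(2-\sigma)(\vartheta-1)>(1-\sigma)^2(d-\vartheta)^2 . \label{dS}
\end{equation}
If they hold at one radius, they hold at all larger radii. They always fail in the central region $\vartheta\le1$.

The function $f$ reaches its maximum $f_*$ at $\vartheta=p$. Eliminating $r$ in favor of $\vartheta$ gives
\begin{equation}
1-f=(1-f_*)\left\{\frac{4p^p}{\vartheta^p(d-\vartheta)^2}\right\}^{1/d}. \label{fth}
\end{equation}
BHs correspond to $0<f_*<1$. As the mass varies, the horizon value $\vartheta_h=dF_0r_h^2$ covers the interval $(0,p)$. For $D=4$ we have $\vartheta_h<1$, which is the instability of \cite{TM}. For $D\ge5$ this obstruction is absent.

To be definite, set $\sigma=16/11$, which corresponds to $\cG=11q^2/5$. Then \eqref{dS} reads
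\begin{equation}
384m(\vartheta-1)>25(d-\vartheta)^2 . \label{dS2}
\end{equation}
This holds at $\vartheta=p$ whenever $p\ge2$. Hence \emph{for every $D\ge5$, the BHs with sufficiently small $f_*>0$ are locally stable at all $r\ge r_h$.}

We next ask whether the unstable core can influence the exterior. Let $r_0$ be the radius where $\vartheta=3p/8$. There \eqref{dS2} becomes
\begin{equation}
3072(p+1)(3p-8)>25(5p+16)^2 .
\end{equation}
This holds for $p\ge4$, since then $3p-8\ge p$ and $5p+16\le9p$. In the rest frame of $\phi$, the covector $\dd r$ has $\omega^2=1-f$ and $k_r^2=1$. By \eqref{Pi}, the forms $\eta^{ab}\xi_a\xi_b$, $y$ and $y_S$ are all negative on it if
\begin{equation}
1-f>\max\left\{1,\ \sigma,\ (2-\sigma)p/\vartheta\right\}.
\end{equation}
At $r_0$ the right-hand side equals $16/11$. By \eqref{fth}, the inequality holds for small $f_*$ provided that
\begin{equation}
121\,(11/6)^p>(5p+16)^2 .
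\end{equation}
For $p=4$ the left-hand side exceeds $1366$ and the right-hand side is $1296$. Each unit increase of $p$ multiplies the former by $11/6$ and the latter by at most $(41/36)^2<11/6$. So the inequality holds for all $p\ge4$.

At $r_0$, one of $\pm\dd r$ is therefore joined to $\dd\phi$ by a segment on which all three forms are negative. The surface $r=r_0$ is spacelike for every mode. On the branch that is regular on the future BH horizon, the rest frame of $\phi$ falls inward, so all rays cross this surface inward. We conclude that \emph{for every $D\ge7$ there are BHs that are locally stable for all $r\ge r_0$, where $r_0<r_h$ and no characteristic ray leaves the region $r<r_0$.}

Both conclusions persist when small couplings $b_n$ with $n\ge2$ are added, together with $a_n=(2nX-\lambda)b_n$. Indeed, since $r\partial_r=-(dW/W_F)\partial_F$, the quantities $\nu$, $\tau$ and $s$ are continuous in $F$ and in the couplings. The inequalities used above are strict on a compact interval of $F$ that includes its value at $r=\infty$. In particular, the first conclusion applies to Einstein-Gauss-Bonnet-Galileon BHs in five dimensions \cite{CT}.

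On this branch $\phi$ extends through the past cosmological horizon, and not through the future one. This cannot be avoided in any theory \eqref{action}. Regularity on both future horizons requires $u$ to change sign between them. At a boundary point of the set $u\neq0$, either $\alpha=0$, or else $c=0$ and $y_S=-\frac12jW_F(\xi\wedge\dd r)^2$ is semidefinite. In both cases local stability fails there.

\section{Conclusions}\label{sec:concl}

Equations \eqref{QTV}--\eqref{coef} give the high-frequency dynamics of every mode on a spherically symmetric Lovelock-Galileon background. With them we have shown that the instability claimed in \cite{TSK} does occur for asymptotically flat solutions, under the nondegeneracy assumptions of Sec.~\ref{sec:flat}. It lies in the scalar-type sector, extends to arbitrarily large radii, and is present for every choice of time.

It is not a universal property of time-dependent hair. The anti-de Sitter BHs with parameters \eqref{range} have no ghost or gradient instability on or outside the horizon in any $D\ge4$. The same is true of sufficiently massive de Sitter BHs with suitable couplings for $D\ge5$. For $D\ge7$ their unstable core can be hidden from all modes.

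These are statements about the principal part of the linearized equations. Mode stability at finite frequency requires the lower-order terms and a choice of boundary conditions, and remains open. We have also not treated the exceptional values of $q^2$ excluded by \eqref{nondeg}.

\appendix
\section*{Appendix: Proof of (NH)}

We first show that, for every nonzero $\sn$ in the $(\omega,k_r)$ plane, there is a real line with direction $\sn$ on which $\Delta_\ell$ is a nonzero polynomial with a nonreal root.

If $\sigma<0$, take a line in the plane $k=0$ that misses the origin. On it $\Delta_\ell=(\omega^2+|\sigma|k_r^2)k_r^2$, and the first factor has nonreal roots.

If $\sigma>0$, fix $k^2=m$, so that
\begin{equation}
\Delta_\ell=\{\omega^2-\sigma(k_r^2+\nu+1)\}(k_r^2-1)+C .
\end{equation}
There are three cases.
\begin{enumerate}
\item $\sn\propto(1,0)$. The roots satisfy $\omega^2=\sigma(k_r^2+\nu+1)-C/(k_r^2-1)$. Since $C\ne0$, this is negative for $k_r$ close to $1$ on one side.
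\item $\sn\propto(L,1)$ with $L^2<\sigma$. On the line $\omega=Lk_r$, $\Delta_\ell$ is a quadratic polynomial in $k_r^2$. The sum of its roots is $1-\sigma(\nu+1)/(\sigma-L^2)\le-\nu<0$. They cannot both be real and nonnegative, so some root $k_r$ is nonreal.
\item $\sn\propto(L,1)$ with $L^2\ge\sigma$. Take the line $\omega=\omega_0+L(k_r-1)$ with $\omega_0^2=\sigma(\nu+2)$, and let $G(k_r)$ be the restriction of $\Delta_\ell$ to it. Then
\begin{equation}
G(1)=C,\qquad G'(1)=0,\qquad G''(1)=8(L\omega_0-\sigma).
\end{equation}
Because $|L\omega_0|>\sigma$, we can choose the sign of $\omega_0$ so that $G(1)G''(1)>0$. Then $(G'/G)'>0$ at $k_r=1$. A polynomial with only real roots $z_i$ has $(G'/G)'=-\sum_i(k_r-z_i)^{-2}\le0$, so $G$ has a nonreal root.
\end{enumerate}

Now suppose that $SO(m)$-invariant quartic forms $\Delta^{(i)}\to\Delta_\ell$ are hyperbolic with respect to covectors $\sn_i$. By G\aa rding's theorem \cite{Garding}, the connected component of $\{\Delta^{(i)}\ne0\}$ containing $\sn_i$ is a convex cone, and $\Delta^{(i)}$ is hyperbolic with respect to each of its elements. Since $SO(m)$ is connected, this cone contains the orbit of $\sn_i$, and hence the average of the orbit. As $m\ge2$, the average lies in the $(\omega,k_r)$ plane.

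We may therefore take the $\sn_i$ in that plane, with unit Euclidean norm. After passing to a subsequence, $\sn_i\to\sn$. Choose $\xi$ such that $\Delta_\ell(\xi+z\sn)$ is a nonzero polynomial with a nonreal root. By Hurwitz's theorem, $\Delta^{(i)}(\xi+z\sn_i)$ has a nonreal root for large $i$. This contradiction proves (NH).

\end{document}
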